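\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\be{\mathbf{e}}\def\bk{\mathbf{k}}\def\bt{\mathbf{t}}
\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}\def\bU{\mathbf{U}}
\def\sH{\mathsf{H}}\def\sV{\mathsf{V}}\def\sT{\mathsf{T}}\def\sD{\mathsf{D}}
\def\cZ{\mathcal{Z}}\def\cA{\mathcal{A}}\def\cS{\mathcal{S}}
\def\eps{\varepsilon}\def\o{\omega}\def\s{\sigma}\def\g{\gamma}\def\G{\Gamma}
\def\ua{\uparrow}\def\da{\downarrow}\def\opsi{\overline{\psi}}
\def\tC{\widetilde{C}}\def\ls{\lesssim}\def\gs{\gtrsim}
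\def\Tr{\operatorname{Tr}}\def\tr{\operatorname{tr}}\def\Re{\operatorname{Re}}

\begin{document}

\begin{center}\Large\bf
The Optimal Domain of Analyticity\\
for the Half-Filled Hubbard Model with Flux $\pi$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quotation}\small
{\bf Abstract.}
We study the half-filled Hubbard model on a square lattice with flux $\pi$ per plaquette, four hopping amplitudes and four coupling constants. Kashima proved that its free energy density is analytic in a polydisk of coupling constants independent of the volume and the temperature. We determine the largest possible radius of such a polydisk, up to absolute constants, for all values of the hopping amplitudes. For weakly coupled chains, near the copper-oxide lattice, and when only one amplitude is small, the earlier radius is of order $s^4$ in the small amplitude $s$. The true orders are $1/\log(1/s)$, $s$ and $\sqrt{s/\log(1/s)}$ respectively. The infinite-volume, zero-temperature limit exists in the enlarged domain. For the boundary condition which solves the flux phase problem, no relation between volume and temperature is needed. The lower bound on the radius comes from a multi-scale integration with two scale parameters. The upper bound comes from proving that the partition function has zeros.
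\end{quotation}

\tableofcontents

\section{Introduction}

\subsection{Introduction}
For a few two-dimensional many-electron systems, multi-scale integration shows that perturbation theory converges in a disk which does not shrink with the temperature. The radius obtained is usually a by-product of the estimates. When the band structure is close to a degenerate one, such a radius says little about the strength of interaction at which the expansion really fails.

We settle this question for the $\pi$-flux Hubbard model of Kashima \cite{K1}. We first extend the analyticity and convergence statements of \cite[Theorem 1.1]{K1} to a polydisk whose radius is a constant times an explicit function $R_\bt$ of the hopping amplitudes $\bt$. We then show, for every $\bt$, that the analyticity statement becomes false when that constant is replaced by a larger absolute constant.

Let us recall the earlier results. Giuliani and Mastropietro \cite{GM} proved temperature-independent analyticity for the half-filled Hubbard model on the honeycomb lattice. Kashima \cite{K1} did so for the present model, with a radius which decays as a power of the ratios of the amplitudes. His sequel \cite{K2} applies the same scheme to higher dimensions, chessboard fluxes, longer-range interactions and both of the boundary conditions considered below. Crossovers between scaling regimes were controlled by Mastropietro \cite{M} for Weyl semimetals and by Giuliani and Jauslin \cite{GJ} for bilayer graphene. For a single chain see \cite{BFM}. We know of no earlier improvement of the dependence on $\bt$ in \cite{K1}, and of no matching upper bound.

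As in \cite{BGM}, \cite{GM}, \cite{K1}, we move the quadratic part of the effective interaction into the covariance at each step, and we rely on a symmetry to keep the singular point fixed. Following Pedra and Salmhofer \cite{PS}, we use no cut-off on the Matsubara frequency. The additional ingredients are these.
\begin{enumerate}[(i)]
\item The covariance is decomposed separately in the two components of the momentum. The pieces are integrated in an order which treats the one-dimensional, quadratic and conical parts of the dispersion relation in one induction.
\item The hopping between chains is integrated later than the hopping within chains at the same momentum. This removes a spurious logarithm.
\item Absence of zeros implies bounds on Taylor coefficients. We contradict these bounds at order $2$, at order $4$, or at a logarithmically large order, depending on $\bt$.
\end{enumerate}

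Two limitations should be stated. Our upper bound concerns analyticity which is uniform in volume and temperature, as in \cite[Theorem 1.1 (1)]{K1}. We do not claim that the limit function has no analytic continuation to a larger polydisk. Also, one part of the upper bound, Lemma \ref{lem_chain}, uses the Lieb--Wu formula \cite{LW} for the energy of the Hubbard chain, for whose proof we rely on Goldbaum \cite{Go}.

Section \ref{sec_form} gives the Grassmann integral formulation and Section \ref{sec_gen} the general estimates. In Section \ref{sec_cov} we decompose the covariance. In Section \ref{sec_IR} we perform the multi-scale integration and prove the lower bound. In Section \ref{sec_zero} we prove the upper bound. The appendices contain elementary facts on the free energy density and a lemma on the Lieb--Wu energy.

\subsection{The model and the main results}
For $L\in\N$ let $\G(2L):=(\Z/2L\Z)^2$, with unit vectors $\be_1,\be_2$. Set $[\bu]:=1,2,3,4$ for $\bu=(u_1,u_2)\equiv(0,0),(1,0),(0,1),(1,1)$ mod $2$ respectively. Take $\bt=(t_{h,e},t_{h,o},t_{v,e},t_{v,o})\in\R_{>0}^4$ and let $t_{max}$ be its largest entry. Let $t_1(\bu)$ be $t_{h,e}$ or $t_{h,o}$ according as $u_2$ is even or odd. Let $t_2(\bu)$ be $t_{v,e}$ or $t_{v,o}$ according as $u_1$ is even or odd. For $\bU\in\C^4$ define $\sH:=\sH_0+\sV$ on the Fermionic Fock space by
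\begin{align*}
\sH_0&:=\sum_{\bu\in\G(2L)}\sum_{\s\in\{\ua,\da\}}\sum_{j=1}^2t_j(\bu)\big(e^{i\theta_j(\bu)}\psi^*_{\bu+\be_j\s}\psi_{\bu\s}+\mathrm{h.c.}\big),\\
\sV&:=\sum_{\bu\in\G(2L)}U_{[\bu]}\Big(n_{\bu\ua}n_{\bu\da}-\frac12(n_{\bu\ua}+n_{\bu\da})\Big),\qquad n_{\bu\s}:=\psi^*_{\bu\s}\psi_{\bu\s}.
\end{align*}
The phases have flux $\pi$ per plaquette and flux $\vartheta\in\{0,\pi\}$ through each horizontal and vertical circle, mod $2\pi$. We call $(\beta,L,\vartheta)$ \emph{admissible} if
$$\vartheta\equiv\pi(L-1)\ \text{mod }2\pi\qquad\text{or}\qquad L\ge t_{max}\beta.$$
The setting of \cite{K1} is $\vartheta=0$, $L\ge t_{max}\beta$. For real $\bU$ the free energy density is
$$F_{\beta,L}(\bU):=-\frac1{\beta(2L)^2}\log\Tr e^{-\beta\sH}.$$

Write the unordered pairs $\{t_{h,e},t_{h,o}\}$ and $\{t_{v,e},t_{v,o}\}$, in a suitable order, as
$$\{Ap,A/p\},\quad\{\eps Aq,\eps A/q\}\qquad\text{with }A>0,\ p,q\ge1,\ 0<\eps\le1.$$
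Set $\kappa:=\max\{p,q\}$ and
\begin{equation}\label{eq_R}
\ell:=1+\log\frac1\eps,\quad \Lambda:=1+\log\min\Big\{\frac1\eps,\frac\kappa p\Big\},\quad
R_\bt:=\frac{A}{p\,\ell+q\sqrt\Lambda}.
\end{equation}
Let $|\bU|:=\max_\rho|U_\rho|$ and $D(r):=\{\bU\in\C^4\ |\ |\bU|\le r\}$.

\begin{theorem}\label{thm_main}
There are absolute constants $c_-,c_+>0$ such that the following hold for every $\bt\in\R^4_{>0}$.
\begin{enumerate}
\item For every admissible $(\beta,L,\vartheta)$, $\Tr e^{-\beta\sH}$ has no zero in $D(c_-R_\bt)$. Thus $F_{\beta,L}$ extends analytically to a neighborhood of $D(c_-R_\bt)$.
\item For every $\beta>0$, $F_{\beta,L}$ converges uniformly on $D(c_-R_\bt)$ as $L\to\infty$. The limit $F_\beta$ does not depend on $\vartheta$.
\item $F_\beta$ converges uniformly on $D(c_-R_\bt)$ as $\beta\to\infty$. Along any admissible sequence with $\beta,L\to\infty$, $F_{\beta,L}$ converges uniformly to the same limit.
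\item There is $\beta>0$ such that, for all sufficiently large $L$ and both values of $\vartheta$, $\Tr e^{-\beta\sH}$ has a zero in $D(c_+R_\bt)$.
\end{enumerate}
\end{theorem}

By the identity theorem, a zero as in (4) excludes an analytic extension of $F_{\beta,L}$ to any polydisk containing it.

When the horizontal amplitudes agree, the vertical amplitudes agree and the couplings agree, Lieb's theorem (\cite{L}, \cite[Theorem A.5]{K1}) says that our phases with $\vartheta\equiv\pi(L-1)$ minimize the free energy among all phases. This leads to the following.

\begin{corollary}\label{cor_flux}
Let $t_{h,e}=t_{h,o}$, $t_{v,e}=t_{v,o}$ and $U_1=\cdots=U_4=U$, and let $t_{min}$ be the smaller amplitude. For all $\beta>0$ and $L\ge2$ the minimum free energy density of the flux phase problem extends analytically to the disk
$$|U|\le\frac{c_-t_{max}}{2+\log(t_{max}/t_{min})}.$$
It converges uniformly there as $\beta,L\to\infty$ in any manner. The radius is optimal up to an absolute constant.
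\end{corollary}

\begin{remark}
The radius in \cite[Theorem 1.1]{K1} is a constant times $f_\bt^2=(\eps A)^4\kappa^{-4}t_{max}^{-3}$. Since $\sqrt\Lambda\le\ell\le1/\eps$ and $t_{max}\ge A$, we always have $R_\bt\ge\frac12(\kappa/\eps)^3f_\bt^2$. As $s\searrow0$ the orders compare as follows.
\begin{center}
\begin{tabular}{l|l|c|c}
$\bt$&limit $s=0$&$f_\bt^2$&$R_\bt$\\\hline
$(1,1,s,s)$&decoupled chains&$s^4$&$1/\log(1/s)$\\
$(1,s,1,s)$&copper-oxide lattice&$s^4$&$s$\\
$(1,1,1,s)$&every second column cut&$s^4$&$\sqrt{s/\log(1/s)}$
\end{tabular}
\end{center}
\end{remark}

\begin{remark}\label{rem_adm}
If $\vartheta\equiv\pi L$, some condition relating $\beta$ and $L$ is necessary. At fixed $L$, zeros approach the origin as $\beta\to\infty$. See the end of Subsection \ref{subsec_second}.
\end{remark}

\section{Formulation}\label{sec_form}

Here we fix a gauge in which the covariance is an odd function, and we write the partition function as a limit of Grassmann integrals. The symbols $\ls$, $\gs$, $\asymp$, $O(\cdot)$ and the letters $c,c_0,c_1,\dots$ involve only absolute constants.

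\subsection{The four-band formulation}
Translations and the exchange of the axes only permute the $U_\rho$. A common factor of $\bt$ and $\bU$ can be moved into $\beta$. So we assume from now on that
$$2\bt=(p,\,1/p,\,\eps q,\,\eps/q),\qquad A=1/2.$$
Then $R_\bt^{-1}\asymp p\ell+\kappa\sqrt\Lambda$, because $\Lambda=1$ when $\kappa=p$.

Phases with the same fluxes are gauge equivalent (\cite[Lemma A.4]{K1}). We use the gauge of staggered lattice Fermions, in which the one-particle operator is
$$(Ef)(\bu)=\sum_{j=1}^2\frac{a_j(\bu)}{2i}\big(f(\bu+\be_j)-f(\bu-\be_j)\big).$$
Here $a_1=p,\,1/p$ for $u_2$ even, odd, and $a_2=\eps q,\,-\eps/q$ for $u_1$ even, odd. The function $f$ is $2L$-antiperiodic in both directions if $\vartheta\equiv\pi(L-1)$, and $2L$-periodic otherwise. Accordingly the momentum lattice $\G^*$ is the set of $L^2$ points of $(\frac\pi L(\Z+\frac12))^2$, or of $(\frac\pi L\Z)^2$, in $(-\frac\pi2,\frac\pi2]^2$.

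We always write $x=\sin k_1$, $y=\sin k_2$. On plane waves $e^{i\bk\cdot\bu}v_{[\bu]}$, $v\in\C^4$, the operator $E$ acts as
$$E(x,y)=\begin{pmatrix}0&px&\eps qy&0\\px&0&0&-\eps y/q\\\eps qy&0&0&x/p\\0&-\eps y/q&x/p&0\end{pmatrix}.$$
It satisfies $E^4-\sT E^2+\sD^2=0$, where
$$\sT:=(p^2+p^{-2})x^2+\eps^2(q^2+q^{-2})y^2,\qquad\sD:=x^2+\eps^2y^2.$$
For real $x,y$ its eigenvalues are $\pm\s_+,\pm\s_-$, with $\s_+\ge\s_-\ge0$ and
\begin{equation}\label{eq_sigma}
\s_+^2+\s_-^2=\sT,\quad\s_+\s_-=\sD,\quad\s_+\asymp p|x|+\eps q|y|,\quad\s_-\gs|x|/\kappa.
\end{equation}
The matrix $E^\sharp:=\sD E^{-1}$ has the same entries as $E$ up to order and sign. With $\Delta:=\o^4+\sT\o^2+\sD^2$ we have
\begin{align}
G(\o;x,y)&:=(i\o+E)^{-1}=\frac{\o^2(E-i\o)-i\o(\sT-E^2)+\sD E^\sharp}{\Delta},\label{eq_res}\\
G(\o;x,y)_{24}&=-\eps y\,\frac{\o^2/q+q\sD}{\Delta}.\label{eq_24}
\end{align}
We identify a function $g$ of $\o\in\frac\pi\beta(2\Z+1)$ with the $\beta$-antiperiodic function or measure $\beta^{-1}\sum_\o e^{i\o\tau}g(\o)$. At a jump we take the mean of the one-sided limits. Thus $G$ is $e^{-\tau E}(1+e^{-\beta E})^{-1}$ for $0<\tau<\beta$.

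\subsection{The Grassmann Gaussian integral formulation}
Take $h\in\N/\beta$. Let $\xi=(\tau,\bu)$ range over $\frac1h\Z\times\Z^2$, and let $\int d\xi$ be $\frac1h$ times the sum over one period. A \emph{kernel} is a function $K(\xi,\xi')$ which obeys the boundary conditions in each variable and is invariant under translations by $\frac1h\Z\times(2\Z)^2$. Kernels are multiplied as integral operators. Each has a $4\times4$ symbol, defined by
$$K((\tau,\bu),(\tau',\bv))=L^{-2}\sum_{\bk\in\G^*}e^{i\bk\cdot(\bu-\bv)}\hat K(\tau-\tau',\bk)_{[\bu][\bv]}.$$
We call $K$ \emph{odd} if $K(-\xi,-\xi')=-K(\xi,\xi')$. Translation by $2\xi$ then gives
\begin{equation}\label{eq_odd}
K(\xi-\zeta,\xi)=-K(\xi+\zeta,\xi),\qquad K(\xi,\xi)=0.
\end{equation}
The covariance $C$ is the kernel with symbol $G$, restricted to the time grid. It is odd, since $G(-\o;-x,-y)=-G(\o;x,y)$. Since $G$ is a symmetric matrix, also $C(\xi',\xi)=-C(\xi,\xi')$.

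Let $\sV':=\sum_\bu U_{[\bu]}(n_{\bu\ua}-\frac12)(n_{\bu\da}-\frac12)$, which differs from $\sV$ by a constant. The Dyson series and Wick's rule give
\begin{equation}\label{eq_dyson}
\begin{split}
\cZ(\bU)&:=\frac{\Tr e^{-\beta(\sH_0+\sV')}}{\Tr e^{-\beta\sH_0}}\\
&=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\prod_{i=1}^nU_{[\bu_i]}d\xi_i\ \big(\det(C(\xi_i,\xi_j))_{i,j\le n}\big)^2,
\end{split}
\end{equation}
with continuous times. Let $\cZ_h$ be the same series on the time grid. By Lemma \ref{lem_det} below the determinants grow at most exponentially in $n$, uniformly in $h$. So $\cZ_h\to\cZ$ locally uniformly on $\C^4$, by dominated convergence.

Let $d\mu_K$ be the Grassmann Gaussian integral with $\int\psi_{\xi\s}\opsi_{\xi'\s'}d\mu_K=\delta_{\s\s'}K(\xi,\xi')$. Then
$$\cZ_h=\int e^{J^0}d\mu_C,\qquad J^0:=-\int d\xi\,U_{[\bu]}\psi_{\xi\ua}\opsi_{\xi\ua}\psi_{\xi\da}\opsi_{\xi\da}.$$
For a kernel $\Sigma$ write $\opsi\Sigma\psi:=\sum_\s\iint\opsi_{\xi\s}\Sigma(\xi,\xi')\psi_{\xi'\s}$. If $1-K\Sigma$ is invertible, we have the standard identity
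\begin{equation}\label{eq_absorb}
\int e^{\opsi\Sigma\psi}f\,d\mu_K=\det(1-K\Sigma)^2\int f\,d\mu_{(1-K\Sigma)^{-1}K}.
\end{equation}
For invertible $K$ it follows from $d\mu_K\propto e^{-\opsi K^{-1}\psi}$, and in general by continuity.

\section{General estimation}\label{sec_gen}

The estimates of this section do not depend on $\bt$. For $\mu=0,1,2$ let $d_\mu(\xi,\xi')$ be the distance of the $\mu$-th coordinates on the circle of length $\beta,2L,2L$ respectively. Set
$$\|K\|:=\sum_{\bv\in\{0,1\}^2}\int d\xi\,|K(\xi,(0,\bv))|,\qquad\|K\|_\mu:=\|d_\mu K\|,$$
where $d_\mu K$ is the pointwise product. Then $\|KK'\|\le\|K\|\|K'\|$ and $\|KK'\|_\mu\le\|K\|_\mu\|K'\|+\|K\|\|K'\|_\mu$. Let $\nabla_0,\nabla_1,\nabla_2$ be the backward difference quotients with steps $1/h,2\be_1,2\be_2$. They commute with all kernels.

\subsection{Estimation of kernels}
We say that $K$ has \emph{determinant constant} $\g$ if
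$$|\det(\langle v_i,v'_j\rangle K(\xi_i,\xi_j'))_{i,j\le n}|\le\g^{2n}$$
for all $n$, all points, and all vectors of norm at most $1$ in a Hilbert space.

\begin{lemma}\label{lem_det}
\begin{enumerate}
\item If $K,K'$ have determinant constants $\g,\g'$, then $K+K'$ has determinant constant $\g+\g'$.
\item If $\hat K$ vanishes for $\bk\notin\Omega\subset\G^*$, then $K$ has a determinant constant with $\g^2\ls L^{-2}\,\sharp\Omega\,\|\nabla_0K\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Use the Laplace expansion and $\sum_m\binom nm^2\g^{2m}\g'^{2(n-m)}\le(\g+\g')^{2n}$.

(2): Let $P$ be the projection on the momenta in $\Omega$. Its spatial kernel is a Gram matrix of vectors with squared norm $L^{-2}\sharp\Omega$. For times in $[0,\beta)$ the kernel of $\nabla_0^{-1}$ is $1_{\tau\ge\tau'}-\frac12$. Pedra and Salmhofer \cite{PS} proved that
$$|\det(\langle v_i,v_j'\rangle1_{\tau_i\ge\tau_j'})|\le\prod_i\|v_i\|\|v_i'\|$$
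for arbitrary vectors and times. This, Gram's inequality and (1) show that $P\nabla_0^{-1}$ has determinant constant $2(L^{-2}\sharp\Omega)^{1/2}$. Now write $K=(P\nabla_0^{-1})(\nabla_0K)$ and use linearity of the determinant in each column.
\end{proof}

\begin{lemma}\label{lem_odd}
If $\Sigma$ is odd, then for any kernel $K$,
\begin{align*}
\|K\Sigma\|&\ls\sum_{\nu=0}^2\|\nabla_\nu K\|\|\Sigma\|_\nu,\\
\|K\Sigma\|_\mu&\ls\sum_{\nu=0}^2\|\nabla_\nu K\|_\mu\|\Sigma\|_\nu+\|K\|\|\Sigma\|_\mu.
\end{align*}
\end{lemma}
\begin{proof}
By \eqref{eq_odd},
$$(K\Sigma)(\xi,\xi')=\frac12\int d\zeta\,\big(K(\xi,\xi'+\zeta)-K(\xi,\xi'-\zeta)\big)\Sigma(\xi'+\zeta,\xi').$$
Take $\zeta$ in the period centered at $0$. The two values of $K$ differ by the translation by $2\zeta$. By telescoping, the integral over $\xi$ of the modulus of their difference is at most $\sum_\nu2|\zeta_\nu|\|\nabla_\nu K\|$. This gives the first bound.

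For the second, replace the weight $d_\mu(\xi,\xi')$ by $d_\mu(\xi,\xi'\pm\zeta)$, with an error at most $|\zeta_\mu|$. Then apply the first bound to $d_\mu K$, using $\|\nabla_\nu(d_\mu K)\|\le\|\nabla_\nu K\|_\mu+\delta_{\mu\nu}\|K\|$.
\end{proof}

\subsection{Estimation of the tree expansion}
Let $J$ be an even Grassmann polynomial with anti-symmetric coefficient functions $J_m$. For $m\ge2$ let $\|J_m\|$ be the supremum over one variable of the integral of $|J_m|$ over the others. The variables include the spin and the choice of $\psi$ or $\opsi$. Define $\|J_m\|_\mu$ in the same way, with the $d_\mu$-diameter of the $m$ points as a weight. Put $\|J_0\|:=|J_0|/(16\beta L^2)$, $\|J_0\|_\mu:=0$, and
$$N_\g(J):=\sum_m\g^m\|J_m\|,\qquad N_{\g,\mu}(J):=\sum_m\g^m\|J_m\|_\mu.$$
The next lemma is a variant of \cite[Lemmas 3.1, 3.8]{K1} which keeps the three directions apart.

\begin{lemma}\label{lem_tree}
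Let $K$ have determinant constant $\g$. Set $a:=\g^{-2}N_{3\g}(J)$ and assume that $a\|K\|\le1/8$. Then $\int e^{J(\psi+\psi')}d\mu_K(\psi')=e^{F+T}$, where $F:=\int J(\psi+\psi')d\mu_K(\psi')$ and
\begin{align*}
&\|F_m\|\le\sum_{m'\ge m}\binom{m'}m\g^{m'-m}\|J_{m'}\|\quad\text{(likewise for }\|\cdot\|_\mu),\\
&N_\g(T)\ls a\|K\|N_{3\g}(J),\\
&N_{\g,\mu}(T)\ls a\big(\|K\|N_{3\g,\mu}(J)+\|K\|_\mu N_{3\g}(J)\big).
\end{align*}
\end{lemma}
\begin{proof}
The bound on $F$ follows from the determinant bound. We use the tree formula \cite[Theorem 3]{SW}, recalled in \cite[Subsection 3.2]{K1}. It writes the term $T^{(r)}$ of order $r\ge2$ in $J$ of the logarithm as $1/r!$ times a sum over trees on $r$ copies of $J$. Each line contracts two fields by $K$. Every other field is external or enters a determinant with entries $M_{ab}\delta_{\s\s'}K(\xi,\xi')$. Here $M$ is a non-negative matrix with unit diagonal, averaged against a probability measure.

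Each of these other fields therefore contributes at most $2\g$ to $N_\g$. At a vertex with $m$ fields and incidence number $b$, the fields of the lines can be chosen in $b!\binom mb$ ways. There are $(r-2)!/\prod(b_i-1)!$ trees with incidence numbers $b_i$. Moreover $\sum b_i=2r-2$, so $\prod b_i\le2^r$. We integrate from the leaves towards the fixed variable and use $\sum_b\binom mb(2\g)^{m-b}\g^b=(3\g)^m$. This yields
$$N_\g(T^{(r)})\le\frac{2^r}{r(r-1)}(a\|K\|)^{r-1}N_{3\g}(J).$$
The diameter of the external points is at most the sum of the diameters of the $r$ vertices and the lengths of the $r-1$ lines. So $N_{\g,\mu}(T^{(r)})$ is bounded by $2r-1$ such terms, each with one norm replaced by the weighted one. Summing over $r$ gives the estimates. The series converges for $zJ$ with $|z|\le2$, so the exponential identity extends from small $z$ to $z=1$.
\end{proof}

\subsection{The generalized multi-scale integration}
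Set $\g_n:=c_064^{-n}$. The constant $c_0$ will be fixed in Lemma \ref{lem_dress}.

\begin{proposition}\label{prop_gen}
Let $K_0,\dots,K_N$ be odd kernels with determinant constants $\g_0,\dots,\g_N$. Assume that $|\bU|\sum_n\g_n^2\|K_n\|$ is less than a sufficiently small absolute constant. Starting from $J^0$, we can then define constants $P_n$, odd kernels $\Sigma_n$ and polynomials $J^{n+1}$ with terms of degree $\ge4$ only, by
$$\int e^{J^n(\psi+\psi')}d\mu_{K_n}(\psi')=e^{P_n+\opsi\Sigma_n\psi+J^{n+1}(\psi)}\qquad(0\le n\le N).$$
They satisfy
\begin{align}
&|P_n|\ls\beta L^2|\bU|\g_n^4,\quad\|\Sigma_n\|\ls|\bU|\g_n^2,\quad N_{3\g_{n+1}}(J^{n+1})\ls|\bU|\g_{n+1}^4,\label{eq_gen1}\\
&\sum_{i\le n}\|\Sigma_i\|_\mu\ls|\bU|^2\sum_{i\le n}\g_i^4\|K_i\|_\mu.\label{eq_gen2}
\end{align}
\end{proposition}
\begin{proof}
Both $J^0$ and the Gaussian integrals are invariant under the translations, the phase rotation of each spin component, the spin flip, and the substitution $(\psi_\xi,\opsi_\xi)\mapsto(i\psi_{-\xi},i\opsi_{-\xi})$. The outputs inherit these invariances. Hence their quadratic parts have the stated form, with $\Sigma_n$ odd.

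Set $g_n:=|\bU|\g_n^2\|K_n\|$ and $b_n:=\g_n^{-4}\sum_{m\ge6}(3\g_n)^m\|J_m^n\|$. Initially $\|J_4^0\|\le|\bU|$ and $b_0=0$. Suppose that $\|J_4^n\|\le2|\bU|$ and $b_n\le|\bU|$. Then $N_{3\g_n}(J^n)\ls|\bU|\g_n^4$, and Lemma \ref{lem_tree} gives
$$\|J_4^{n+1}\|\le\|J_4^n\|+b_n+c|\bU|g_n,\qquad b_{n+1}\le3^664^{-2}(b_n+c|\bU|g_n).$$
Since $3^664^{-2}<1/2$, we get $\sum b_n\ls|\bU|\sum g_n$. The two hypotheses therefore persist when $\sum g_n$ is small. The same lemma gives \eqref{eq_gen1}.

Next set $b_n':=\g_n^{-2}N_{3\g_n,\mu}(J^n)$. Since $J^0$ is local, $b_0'=0$. By Lemma \ref{lem_tree}, $\g_n^{-2}N_{\g_n,\mu}$ of the whole output of step $n$ is at most $2b_n'+c|\bU|^2\g_n^4\|K_n\|_\mu$. This quantity bounds $\|\Sigma_n\|_\mu$ up to a constant, and $3^464^{-2}$ times it bounds $b'_{n+1}$. Summation gives \eqref{eq_gen2}.
\end{proof}

\section{The covariance matrices}\label{sec_cov}

\subsection{The cut-off functions}
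Let $\lambda$ and $X_L$ be the integer powers of $2$ satisfying
$$\frac{\eps\kappa}p\le\lambda<\frac{2\eps\kappa}p,\qquad\frac1{4L}<X_L\le\frac1{2L}.$$
Note that $\eps\le\lambda$ and $\eps q\le p\lambda$. For $|x|\gg\lambda$ the rows of the lattice behave as almost independent chains.

Fix a smooth even function $\phi$, non-increasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $X$ run over the powers of $2$ in $[X_L,1]$. Set $\chi_X(x):=\phi(x/X)-\phi(2x/X)$, omitting the second term for the smallest $X$. For each $X\le\lambda$ let $Y$ run over the powers of $2$ in $[\max\{X_L,X/\lambda\},1]$. Define $\chi_{X,Y}(y):=\phi(y/Y)-\phi(2y/Y)$, again omitting the second term for the smallest $Y$. Then $C=\sum_jC_j$, where the \emph{pieces} $C_j$ are the odd kernels with the following symbols and parameters.
\begin{center}\small
\renewcommand{\arraystretch}{1.6}
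\begin{tabular}{l|l|c|c|c}
type&symbol&$Y$&$\eta$&$\alpha$\\\hline
box, $X\le\lambda$&$\chi_X\chi_{X,Y}\,G(\o;x,y)$&$Y$&$1$&$\frac{\kappa\eps Y}{X^2+\eps^2Y^2}$\\
chain, $X>\lambda$&$\chi_X\,G(\o;x,0)$&$1$&$1$&$p/X$\\
link, $X>\lambda$&$\chi_X\,(G(\o;x,y)-G(\o;x,0))$&$1$&$\lambda/X$&$p/X$
\end{tabular}
\end{center}
In the antiperiodic case $|x|,|y|\ge1/L$ on $\G^*$. The pieces with $X=X_L$ or $Y=X_L$ then vanish, and we discard them. For each piece set
$$(l_0,l_1,l_2):=(\alpha,1/X,1/Y),\qquad w:=X\sqrt{Y\eta}.$$
We add the index $j$ to these parameters when necessary. The \emph{scale} $n(j)\ge0$ is defined by $64^{-2n(j)-2}<w_j\le64^{-2n(j)}$. Let $C^{\le n}$ and $C^{>n}$ be the sums of the pieces of scale $\le n$ and $>n$.

Let $\Omega_j\subset\G^*$ be the set where the cut-off of $C_j$ is non-zero. Then $\sharp\Omega_j\ls L^2XY$. Write $j\sim j'$ if $\Omega_j\cap\Omega_{j'}\ne\emptyset$. Each piece has a bounded number of such neighbors, and neighbors have comparable $X$, $Y$ and $\alpha$. Every piece satisfies
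\begin{equation}\label{eq_alpha}
\alpha X\le\kappa,\qquad\alpha Y\le\kappa/\eps,\qquad\alpha Y\le2\kappa\eps/w^2.
\end{equation}

\begin{lemma}\label{lem_sum}
Up to absolute constants, the sums over the pieces of each type are bounded as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c}
&$\sum\eta\alpha w$&$\sum\eta\alpha l_0w^2$&$\sum\eta\alpha l_1w^2$&$\sum\eta\alpha l_2w^2$\\\hline
boxes&$\kappa$&$\kappa^2$&$\kappa$&$\kappa\eps\Lambda$\\
links&$p$&$p^2$&$p$&$\kappa\eps$\\
chains&$p\ell$&$p^2\ell$&$p\ell$&not used
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
For a box put $r:=X/(\eps Y)$. The four summands are
$$\frac{\kappa\sqrt Yr}{1+r^2},\qquad\frac{\kappa^2Yr^2}{(1+r^2)^2},\qquad\frac{\kappa Yr}{1+r^2},\qquad\frac{\kappa\eps Yr^2}{1+r^2}.$$
Sum first over $X$ and then over $Y$. In the last case use $r\le\min\{\lambda/\eps,1/(\eps Y)\}\le e^\Lambda/Y$, so that the sum over $X$ is $\ls\kappa\eps Y(\Lambda+\log(1/Y))$. For a link the summands are $p\eta^{3/2}$, $p^2\eta^2$, $p\eta^2$, $p\lambda\eta$. For a chain the first three are $p,p^2,p$, and there are $O(\ell)$ chain pieces.
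\end{proof}

\subsection{Decay bounds}
From now on $h$ is sufficiently large, depending on $\bt,\beta,L$.

\begin{lemma}\label{lem_cov}
If $(\beta,L,\vartheta)$ is admissible, every piece satisfies
$$\|C_j\|+l_\mu^{-1}\|C_j\|_\mu+l_\nu\big(\|\nabla_\nu C_j\|+l_\mu^{-1}\|\nabla_\nu C_j\|_\mu\big)\ls\eta\alpha$$
for $\mu,\nu\in\{0,1,2\}$. A chain piece also satisfies $\|C_j\|_2=0$.
\end{lemma}
\begin{proof}
Fix real $x,y$ and set $s:=\s_-+1/\beta$. Let $\cA$ be the convolution algebra of antiperiodic matrix-valued measures in $\tau$. Its norm is the total variation on $[-\beta/2,\beta/2)$ with weight $1+s|\tau|$. For $\s\ge\s_-$ the function $(i\o\pm\s)^{-1}$ is bounded by $e^{-\s|\tau|}$ on this interval, so its norm is $\ls(\s+1/\beta)^{-1}$. Hence $\s/(i\o\pm\s)$ and $\o/(i\o\pm\s)$ have bounded norm.

Let $x',y'$ be complex, with
$$|x'-x|\le c|x|,\qquad|y'-y|\le c(|y|+|x|/\lambda),$$
and use primes for quantities at $(x',y')$. From $\eps\le\lambda$ and $\eps q\le p\lambda$ we get
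$$|\sT'-\sT|\ls c\s_+^2,\qquad|\sD'-\sD|\ls c\s_+\s_-,\qquad\|E'\|+\|E'^\sharp\|\ls\s_+.$$
Since $\Delta=(\o^2+\s_+^2)(\o^2+\s_-^2)$, it follows that $\|\Delta'/\Delta-1\|_\cA\le1/2$ for small $c$. The numerator of $G'$ in \eqref{eq_res} is a combination of $\o^3$, $\o^2\s_+$, $\o\s_+^2$, $\s_-\s_+^2$ with bounded coefficients. Each of these, divided by $(i\o-\s_-)(\o^2+\s_+^2)$, has bounded norm. So $\|(i\o+\s_-)G'\|_\cA\ls1$. Therefore $G'$ is analytic with values in $\cA$, and
\begin{equation}\label{eq_A}
\|G'\|_\cA\ls1/s,\qquad\|\o G'\|_\cA\ls1.
\end{equation}
In the periodic case admissibility gives $(p+\eps q)X_L\ls1/\beta$. We may then enlarge the two radii by $cX_L$ and $cX_L(1+1/\lambda)$. Indeed this changes $E'$ by $O(c/\beta)$, and a Neumann series preserves \eqref{eq_A}.

Now let $(x,y)$ lie in the support of the cut-off of $C_j$. In all cases the two radii are $\gs X$ and $\gs\max\{Y,X/\lambda\}$. We claim that $1/s\ls\alpha$. Suppose first that $X,Y\ne X_L$. For a box, $\s_+\ls\kappa\eps Y$ and $\sD\gs X^2+\eps^2Y^2$; here we use $\eps Y\le X$ when $Y=X/\lambda$. For the other types, $\s_+\ls pX$ and $\sD\gs X^2$. So the claim follows from \eqref{eq_sigma}. In the remaining cases, move $x$ or $y$ by at most $X_L$ to a point where these bounds hold. This changes $\s_-$ by $O(1/\beta)$, and the claim follows again.

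Cauchy's estimates now show that, for $m,m'\le3$,
$$\|\partial_{k_1}^m\partial_{k_2}^{m'}\hat C_j\|+\alpha\|\o\,\partial_{k_1}^m\partial_{k_2}^{m'}\hat C_j\|\ls\eta\alpha X^{-m}Y^{-m'}$$
in total variation with weight $1+|\tau|/\alpha$. For a link we wrote the difference as $\int_0^y\partial_yG$. The factor $\eta$ arises because the radius in $y$ is $\gs X/\lambda$. The operators $\nabla_1,\nabla_2$ multiply the symbol by $(1-e^{-2ik_1})/2$, $(1-e^{-2ik_2})/2$. These contribute the additional factors $X$, $Y$.

The support has area $\ls XY$ in one period of $\bk$. Integration by parts therefore bounds the Fourier coefficients on $\Z^2$ by the above amplitudes times $XY(1+X|u_1|)^{-3}(1+Y|u_2|)^{-3}$. The kernel on the torus is the signed periodization of these coefficients. Summation proves the bounds for continuous time. The kernels are piecewise smooth in $\tau$, so the discrete norms converge to the continuous ones as $h\to\infty$.

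Finally, the symbol of a chain piece does not depend on $k_2$ and does not mix even and odd rows. So its kernel vanishes between different rows.
\end{proof}

\section{The multi-scale integration of the model}\label{sec_IR}

In this section $(\beta,L,\vartheta)$ is admissible. We first show that the pieces keep their bounds when odd quadratic terms are inserted. Then we apply Proposition \ref{prop_gen}.

\subsection{The effective covariances}
Let $Q=\sum_jC_jS_j$ with odd kernels $S_j$. Put
$$Q_{(j)}:=\sum_{j'\sim j}C_{j'}S_{j'},\qquad\tC_j:=\sum_{r\ge0}Q_{(j)}^rC_j.$$
The symbols of $Q$ and $Q_{(j)}$ agree on $\Omega_j$. So if $\|Q_{(j)}\|\le1/2$ for all $j$, then $1-Q$ is invertible and $\tC_j=(1-Q)^{-1}C_j$.

\begin{lemma}\label{lem_dress}
Fix $j$ and let $s_\nu\ge\max_{j'\sim j}\|S_{j'}\|_\nu$. Assume that
$$\delta_j:=s_0+\alpha Xs_1+\alpha Ys_2$$
is less than a sufficiently small absolute constant. Then $\|Q_{(j)}\|\le1/2$, the kernel $\tC_j$ is odd, and
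$$\|\tC_j\|\ls\eta\alpha,\qquad\|\tC_j\|_\mu\ls\eta\alpha l_\mu.$$
For a chain piece,
\begin{equation}\label{eq_chain2}
\|\tC_j\|_2\ls X^{-2}\big(p^2s_2+p\lambda(s_0+ps_1)\big).
\end{equation}
If $c_0$ is large enough, any sum of such $\tC_j$ over distinct pieces of scale $n$ has determinant constant $\g_n$.
\end{lemma}
\begin{proof}
Note that $\delta_j=\alpha\sum_\nu s_\nu/l_\nu$. Lemmas \ref{lem_odd} and \ref{lem_cov} give $\|Q_{(j)}\|\ls\delta_j$ and $\|Q_{(j)}\|_\mu\ls\delta_jl_\mu$. The kernel $Q_{(j)}$ is even, so $\tC_j$ is odd. The series gives $\|\tC_j\|\le2\|C_j\|$, $\|\nabla_0\tC_j\|\le2\|\nabla_0C_j\|\ls\eta$ and
$$\|\tC_j\|_\mu\le2\|C_j\|_\mu+4\|Q_{(j)}\|_\mu\|C_j\|.$$

Let $j$ be a chain piece. A neighbor which is a chain piece has $\|C_{j'}\|_2=0$, so it contributes $O(\alpha s_2)$ to $\|Q_{(j)}\|_2$. A link contributes $O(\delta_j\lambda/X)$. So does a box, because it can be a neighbor only if $X=2\lambda$. Hence $\|Q_{(j)}\|_2\ls\alpha s_2+(\lambda/X)(s_0+ps_1)$, which proves \eqref{eq_chain2}.

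By Lemma \ref{lem_det} (2), $\tC_j$ has a determinant constant $\ls\sqrt{XY\eta}=\sqrt w\,(Y\eta)^{1/4}$. At one scale each value $Y\eta\in\{1,\frac12,\frac14,\dots\}$ occurs a bounded number of times. The last claim follows from Lemma \ref{lem_det} (1).
\end{proof}

\subsection{Application of the generalized integration}
We define the integration recursively. Given $\Sigma_0,\dots,\Sigma_{n-1}$, set
$$Q_n:=\sum_{i<n}C^{>i}\Sigma_i=\sum_jC_j\sum_{i<\min\{n,n(j)\}}\Sigma_i.$$
Form the $\tC_j$ with $Q=Q_n$ and put $K_n:=\sum_{n(j)=n}\tC_j$. Then define $P_n,\Sigma_n,J^{n+1}$ as in Proposition \ref{prop_gen}. The next statement allows us to stop at an intermediate scale, which will be needed in Section \ref{sec_zero}.

\begin{proposition}\label{prop_flow}
There is $c_1>0$ with the following property. Assume that
\begin{equation}\label{eq_cond}
|\bU|(p\ell+\kappa)\le c_1,\qquad|\bU|^2\kappa\eps\Lambda\,\alpha_jY_j\le c_1\quad\text{whenever }n(j)\le N.
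\end{equation}
Then the steps $n\le N$ are well defined, analytic in $\bU$, and obey \eqref{eq_gen1}. The sums $s_\mu:=\sum_{n\le N}\|\Sigma_n\|_\mu$ satisfy
\begin{equation}\label{eq_s}
s_0\ls|\bU|^2(\kappa^2+p^2\ell),\quad s_1\ls|\bU|^2(\kappa+p\ell),\quad s_2\ls|\bU|^2\kappa\eps\Lambda.
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $N$, starting from empty sums. By \eqref{eq_s} for $N-1$, \eqref{eq_alpha} and \eqref{eq_cond}, the pieces of scale $N$ have $\delta_j\ls c_1$. So Lemma \ref{lem_dress} applies at all scales up to $N$. Its constants do not depend on those in the induction hypothesis. Since $\g_{n(j)}^2\asymp w_j$, Lemma \ref{lem_sum} gives
$$|\bU|\sum_{n\le N}\g_n^2\|K_n\|\ls|\bU|(p\ell+\kappa)\le c_1.$$
Thus Proposition \ref{prop_gen} applies. The bounds on $s_0$ and $s_1$ follow from \eqref{eq_gen2} and Lemma \ref{lem_sum}. In the same way, boxes and links contribute $O(|\bU|^2\kappa\eps\Lambda)$ to the bound on $s_2$.

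Consider a chain piece of scale $n$. It has $w>\lambda$, while every box has $w\le\lambda$. So no box has scale less than $n$, and \eqref{eq_gen2} gives
$$\sum_{i<n}(\|\Sigma_i\|_0+p\|\Sigma_i\|_1)\ls|\bU|^2p^2\ell.$$
By \eqref{eq_chain2} the $O(\ell)$ chain pieces contribute at most a constant times
$$|\bU|^2\ell\big(p^2s_2+p\lambda|\bU|^2p^2\ell\big)\ls c_1^2\big(s_2+|\bU|^2\kappa\eps\big)$$
to the bound on $s_2$. For small $c_1$ the first term is absorbed in the left-hand side. This closes the induction. Analyticity holds because all the series converge uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (1), (2), (3)]
Let $|\bU|\le2c_-R_\bt$ with $c_-$ small. By \eqref{eq_alpha}, the condition \eqref{eq_cond} holds for all pieces, and all $\delta_j$ are small at every step. So each $1-Q_n$ is invertible. We claim that for all $n\ge-1$,
\begin{equation}\label{eq_rep}
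\cZ_h=e^{\sum_{i\le n}P_i}\det(1-Q_{n+1})^2\int e^{J^{n+1}}d\mu_{(1-Q_{n+1})^{-1}C^{>n}}.
\end{equation}
This is trivial for $n=-1$. To pass from $n-1$ to $n$, write
$$(1-Q_n)^{-1}C^{>n-1}=K_n+K',\qquad K':=(1-Q_n)^{-1}C^{>n}.$$
Integrate with $K_n$, apply \eqref{eq_absorb}, and use $(1-Q_n)(1-K'\Sigma_n)=1-Q_{n+1}$.

There are finitely many pieces. At the last scale the integral in \eqref{eq_rep} equals $1$, so $\cZ_h\neq0$. By Hurwitz's theorem and $\cZ(0)=1$, the limit $\cZ$ has no zero for $|\bU|<2c_-R_\bt$. This proves (1).

By Lemma \ref{lem_direct} (1), (2), applied on complex lines through $0$, the functions $(\beta L^2)^{-1}\log\cZ$ are locally bounded in this open polydisk, uniformly in the admissible parameters. By Lemma \ref{lem_direct} (3) the limits in question exist for real $\bU$. Vitali's theorem gives (2) and (3).
\end{proof}

\section{Zeros of the partition function}\label{sec_zero}

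We find zeros by three different arguments, which together cover all $\bt$. Throughout, $\vartheta$ is arbitrary and $L$ is sufficiently large, depending on $\bt$ and $\beta$.

\subsection{The second order}\label{subsec_second}
\begin{lemma}\label{lem_second}
If $\beta\ge p+\eps q$, then $z\mapsto\cZ(z,z,z,z)$ has a zero with $|z|\ls1/(p+\eps q)$.
\end{lemma}
\begin{proof}
By \eqref{eq_dyson} the coefficient of $z^2$ in $(\beta L^2)^{-1}\log\cZ$ is
$$a_2=\frac1{2\beta L^2}\iint C(\xi,\xi')^4d\xi d\xi'.$$
The operator $E$ has imaginary entries and the lattice is bipartite. So each value of $C$ is real or imaginary, and the integrand is non-negative. Keeping only equal sites, we get
$$a_2\gs\int_0^\beta\Big(L^{-2}\sum_{\bk\in\G^*}e^{-\tau\s_-}\Big)^4d\tau.$$
For $|x|,|y|\ge1/2$ we have $\s_-\ls1/(p+\eps q)$. Hence $a_2\gs p+\eps q$. If there is no zero in $|z|\le r$, Lemma \ref{lem_direct} (1), (2) give $a_2\le2/r$.
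\end{proof}

In the periodic case the momentum $\bk=0$ alone gives $a_2\gs\beta L^{-8}$, for every $L$. This proves Remark \ref{rem_adm}.

\subsection{The one-dimensional regime}
\begin{lemma}\label{lem_chain}
Assume that $q\le p\eps^{-1/2}$ and that $\eps$ is less than a sufficiently small absolute constant. For all large $\beta$, $\cZ$ has a zero with $|\bU|\ls1/(p\ell)$. If $p=1$, the zero can be taken with four equal couplings.
\end{lemma}
\begin{proof}
Take $U_1=U_2=0$ and $U_3=U_4=z/(2p)$. Then only the odd rows interact. They contain $2L^2$ sites and have hopping amplitude $1/(2p)$. Set
$$f(z):=-p(\beta L^2)^{-1}\log\cZ,$$
and let $f^0$ be the same function with the vertical hopping removed. As $\beta,L\to\infty$, $f^0$ converges uniformly on $[0,1]$ to $e(z)-e(0)$, where $e$ is the energy of the Hubbard chain defined in Appendix \ref{app_LW}. We claim that
\begin{equation}\label{eq_compare}
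|f(z)-f^0(z)|\ls\eps^{1/8}\qquad(0\le z\le1).
\end{equation}
We use that a self-adjoint perturbation changes $\beta^{-1}\log\Tr e^{-\beta\sH}$ by at most its norm. If $p\le\eps^{-1/8}$, this gives at once $|f-f^0|\ls p\eps q\le\eps^{1/4}$.

Let $p>\eps^{-1/8}$ and $\Omega:=\{\bk\in\G^*\ |\ |x|\ge\eps^{1/4}\}$. On $\Omega$ the block of $E$ with rows $1,4$ and columns $2,3$ equals $px(\operatorname{diag}(1,0)+O(\eps^{1/4}))$. Its determinant is $x^2(1+O(\eps))$. Take its singular value decomposition. We obtain orthonormal vectors $v_3(\bk),v_4(\bk)$, within $O(\eps^{1/4})$ of the third and fourth basis vectors, such that
$$Ev_3=\tilde xv_4,\qquad Ev_4=\tilde xv_3,\qquad\tilde x=(x/p)(1+O(\eps^{1/4})).$$
In $\sV'$ replace the orbital $\delta_\bu$ by
$$\bv\mapsto L^{-2}\sum_{\bk\in\Omega}e^{i\bk\cdot(\bv-\bu)}v_{[\bu]}(\bk)_{[\bv]}.$$
The two orbitals differ by $O(\eps^{1/8})$ in norm, and so do their creation operators. Hence $f$ changes by $O(\eps^{1/8})$. After the replacement, all modes other than $v_3(\bk),v_4(\bk)$ with $\bk\in\Omega$ are free and cancel in $\cZ$. Do the same for $f^0$, using the basis vectors. The two reduced systems are unitarily equivalent, except that one has $\tilde x$ where the other has $x/p$. This contributes $O(\eps^{1/4})$, and \eqref{eq_compare} follows.

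Take $c_4,c_5$ from Lemma \ref{lem_LW}. Choose an even $n\asymp\ell$ with $e^{-c_5n}\ge\eps^{1/16}$, and put $r:=c_4/n\le1$. Suppose that there is no zero in $|z|\le r$. By Lemma \ref{lem_direct} (1), (2) the Taylor coefficients of $f$ satisfy $|f_k|\le r^{-k}$. For small $\eps$, Lemma \ref{lem_LW} applied to $f+e(0)$ contradicts \eqref{eq_compare}.

If $p=1$, all rows are identical chains and the first case of \eqref{eq_compare} applies. So we may take all couplings equal to $z/2$ and use $f/2$.
\end{proof}

\subsection{The quadratic regime}
When $\Lambda$ is large, the lower band is quadratic in $x$ over about $\Lambda$ scales. Each of them corrects the weak amplitude $\eps/q$ by an amount of order $\eps qU_2U_4$, always with the same sign. The total correction is comparable to $\eps/q$ when $|\bU|\asymp1/(q\sqrt\Lambda)$. The next proof turns this into the existence of a zero.

\begin{lemma}\label{lem_quad}
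There is an absolute constant $M_1>1$ with the following property. If $\Lambda\ge M_1$, $q\sqrt\Lambda\ge M_1p\ell$ and $\beta=q/\eps$, then $\cZ$ has a zero with $|\bU|\ls1/(q\sqrt\Lambda)$.
\end{lemma}
\begin{proof}
Here $\kappa=q$, and both $q/p$ and $\min\{1,\lambda\}/\eps$ are at least $e^{\Lambda-1}$. Set
$$r_0:=1/(q\sqrt\Lambda),\qquad U_1=U_3=0,\qquad U_2=U_4=r_0z.$$
We will choose a large constant $M$, and then $M_1$ large depending on $M$. Implicit constants depend on neither. Suppose that $\cZ$ has no zero in $|z|\le M$. Then neither has $\cZ_h$ for large $h$.

\emph{Step 1: a bound on the whole disk.}
Choose $N$ so that $w_*:=64^{-2N-2}$ satisfies $c_2M\eps\le w_*<64^2c_2M\eps$, with $c_2$ large. The pieces of scale $>N$ are those with $w\le w_*$, and they are all boxes. By the last inequality of \eqref{eq_alpha}, the condition \eqref{eq_cond} holds up to scale $N$ for all $|z|\le M$.

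Let $S$ be the part of $\sum_{n\le N}\Sigma_n$ which connects different rows. It is odd, and $\|S\|\le s_2\ls M^2/\beta$. Put $Q':=Q_{N+1}-C^{>N}S$. This has the form $\sum_jC_jS_j$, with $\|S_j\|_\nu\le s_\nu$ for all $j$ and $\|S_j\|_2=0$ for $n(j)>N$. Lemma \ref{lem_dress} therefore applies to $Q'$ and to every piece. Indeed $s_0+\kappa s_1$ is small, and the third term of $\delta_j$ is needed only when $j$ has a neighbor of scale $\le N$. So $C':=(1-Q')^{-1}C^{>N}$ is analytic in $|z|\le M$, with determinant constant $2\g_{N+1}\ls\sqrt{M\eps}$.

Since $1-Q_{N+1}=(1-Q')(1-C'S)$, the formulas \eqref{eq_rep} and \eqref{eq_absorb} give
$$\cZ_h=e^{\sum_{n\le N}P_n}\det(1-Q')^2I(z),\qquad I(z):=\int e^{J^{N+1}+\opsi S\psi}d\mu_{C'},$$
for small $z$. By analyticity this holds for $|z|\le M$, so $I$ has no zero there. Expanding the exponential and using the determinant bound and \eqref{eq_gen1}, we get
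$$\log|I|\le c\beta L^2\big(|\bU|\g_{N+1}^4+\|S\|\g_{N+1}^2\big)\ls\eps L^2M^3.$$
Write $[z^4]$ for the fourth Taylor coefficient. Lemma \ref{lem_direct} (2) yields
\begin{equation}\label{eq_four}
|[z^4]\log I|\ls\eps L^2/M.
\end{equation}

\emph{Step 2: the fourth coefficient.}
For $|z|\le c_3$, with $c_3$ small, the integration can be continued to the last scale. This gives $\log I=2\Tr\log(1-C'S)+\mathcal E$, where
$$\mathcal E=\sum_{n>N}\Big(P_n-2\int_0^1\Tr\big((1-Q_n-tC^{>n}\Sigma_n)^{-1}C^{>n}\Sigma_n\big)dt\Big).$$
By Lemma \ref{lem_dress} the kernel in front of the last $\Sigma_n$ has determinant constant $\g_n$, so its values are bounded by $\g_n^2$. By \eqref{eq_gen1} and Cauchy's estimate on $|z|\le c_3$,
$$|[z^4]\mathcal E|\ls\beta L^2r_0\g_N^4\ls\eps L^2M^2\Lambda^{-1/2}.$$
Similarly $|\Tr C'S|\ls\eps L^2M^3$ on $|z|\le M$, so that $|[z^4]\Tr C'S|\ls\eps L^2/M$.

By \eqref{eq_odd} a vertex of $J^0$ has no self-contraction. Hence $\Sigma_n=O(z^2)$, and the modification of the covariances affects the $\Sigma_n$ only from order $z^3$ on. To second order, $\sum_{n\le N}\Sigma_n$ is thus the quadratic kernel of $\log\int e^{J^0(\psi+\psi')}d\mu_{C^{\le N}}(\psi')$. Its only graph consists of two vertices joined by three lines. So $S=z^2S^{(2)}+O(z^3)$, where
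$$S^{(2)}(\xi,\xi')=\pm r_0^2\,C^{\le N}(\xi,\xi')^3$$
if the two sites lie in different rows and in the classes $2$ or $4$, and $S^{(2)}=0$ otherwise. The sign is a fixed one and plays no role. Expanding $\Tr\log(1-C'S)$ and using \eqref{eq_four}, we obtain
\begin{equation}\label{eq_upper}
|\Tr(C^{>N}S^{(2)})^2|\ls\eps L^2\big(M^{-1}+M^2\Lambda^{-1/2}\big).
\end{equation}
Dividing \eqref{eq_s} by $|z|^2$ and using $p\ell\le q\sqrt\Lambda$, $\Lambda\le\ell$, we also get
\begin{equation}\label{eq_S2}
\|S^{(2)}\|\ls\beta^{-1},\qquad\|S^{(2)}\|_0\ls\Lambda^{-1},\qquad\|S^{(2)}\|_1\ls q^{-1}\Lambda^{-1/2}.
\end{equation}
The kernels in \eqref{eq_upper} and \eqref{eq_S2} are explicit. We let $h\to\infty$ and use continuous time from now on.

\emph{Step 3: reduction to a static matrix.}
Let $\cS(\o,\bk)$ be $\beta$ times the symbol of $S^{(2)}$. By \eqref{eq_res} and \eqref{eq_24}, the entries $22$ and $44$ of $C^{\le N}$ are odd in time. Its entries $24$ and $42$ are even in time, imaginary, and odd in space. Hence $\cS_{22},\cS_{44}$ are odd in $\o$, and $\cS_{24}=\cS_{42}$ is real. Let $k_1^0$ be the smallest non-negative value of $k_1$, and set
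$$m(k_2):=\cS(\pi/\beta,k_1^0,k_2)_{24}.$$
Let $\Pi$ be the matrix with entries $1$ at $24$ and $42$, and $0$ elsewhere. By \eqref{eq_S2} we have $\|\cS\|\ls1$. By \eqref{eq_S2} and the bound $|k_1|\ls q\s_-$ from \eqref{eq_sigma},
\begin{align*}
\|\cS-m\Pi\|&\ls\min\{1,\Lambda^{-1/2}\beta(|\o|+\s_-)\}\\
&\le\Lambda^{-1/4}\big(\beta(|\o|+\s_-)\big)^{1/2}.
\end{align*}
The symbol of $C^{>N}$ is $\chi(\bk)G$, where $0\le\chi\le1$. The support of $\chi$ has at most $cL^2\sum_{w\le w_*}XY\ls M\eps L^2$ points. Also $\|G\|\ls(|\o|+\s_-)^{-1}$ and $\sum_\o|\beta\o|^{-3/2}\ls1$. It follows that
\begin{equation}\label{eq_static}
-\Tr(C^{>N}S^{(2)})^2=\sum_{\bk\in\G^*}\chi(\bk)^2m(k_2)^2B(\bk)+O(\eps L^2M\Lambda^{-1/4}),
\end{equation}
where $B:=-\beta^{-2}\sum_\o\tr(G\Pi)^2$. In an eigenbasis of $E$, with eigenvalues $E_a$,
$$B=\sum_{a,b}|\Pi_{ab}|^2\,\frac{\tanh(\beta E_a/2)-\tanh(\beta E_b/2)}{2\beta(E_a-E_b)}.$$
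The quotient means its limit when $E_a=E_b$. Every term is non-negative.

\emph{Step 4: a lower bound on $m$.}
By \eqref{eq_24}, the Fourier transform of the entry $24$ of $C^{\le N}$ in time and in the horizontal direction, at vertical separation $\pm1$, equals $\mp ig$, where
$$g(\o,k_1):=\frac1L\sum_{k_2}(1-\chi)\,\eps y^2\,\frac{\o^2/q+q\sD}\Delta\ge0.$$
Therefore
$$\Big|\frac1L\sum_{k_2}m(k_2)\sin k_2\Big|=\beta r_0^2\,(g*g*g)(\pi/\beta,k_1^0),$$
where each convolution is a sum with weight $(\beta L)^{-1}$.

Let $X$ be a power of $2$ with $4w_*\le X\le\min\{1,\lambda\}/8$. There are $\gs\Lambda$ of them. Suppose that $X\le|k_1|\le4X$, $|\o|\le3X^2/(\eps q)$ and $|y|\ge1/2$. Then $\chi=0$, $\sD\asymp X^2$, $\sT\asymp(\eps q)^2$ and $\Delta\asymp X^4$. Hence $g\gs\eps q/X^2$ at such $(\o,k_1)$.

In the convolution restrict two of the variables to $k_1\in[X,2X)$, $|\o|\le X^2/(\eps q)$. The third then lies in the range just considered. Each restricted variable has total weight $\gs X^3/(\eps q)$, because $\beta X^2/(\eps q)=(X/\eps)^2$ is large. So each $X$ contributes $\gs\eps q$. Since $\beta r_0^2\eps q\Lambda=1$, we conclude that $|L^{-1}\sum m\sin k_2|\gs1$. As $|m|\ls1$, there is an absolute constant $y_0>0$ such that
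\begin{equation}\label{eq_m}
\frac1L\sum_{k_2:\,|y|\ge y_0}m(k_2)^2\gs1.
\end{equation}

\emph{Step 5: the contradiction.}
Let $|k_1|\le\eps$ and $|y|\ge y_0$. Then $\chi=1$, and $\beta\s_-\ls1$ by \eqref{eq_sigma}. The matrix $E/(\eps qy)$ differs by $O(p/q)$ from the matrix with entries $1$ at $13$ and $31$ only. So the spectral subspace of $\pm\s_-$ is close to the span of the second and fourth basis vectors. Consequently $B\gs1$. By \eqref{eq_m}, the sum in \eqref{eq_static} is $\gs\eps L^2$. Comparison with \eqref{eq_upper} gives
$$1\ls M^{-1}+M^2\Lambda^{-1/2}+M\Lambda^{-1/4}.$$
This is false if $M$ is large and $M_1$ is then chosen large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (4) and Corollary \ref{cor_flux}]
If $\bt$ satisfies the hypotheses of Lemma \ref{lem_quad}, then $R_\bt\asymp1/(q\sqrt\Lambda)$ and we are done. Otherwise one of the following holds:
\begin{enumerate}[(a)]
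\item $q\sqrt\Lambda<M_1p\ell$;
\item $\Lambda<M_1$ and $q/p\le e^{M_1}$;
\item $\eps\ge e^{-M_1}$.
\end{enumerate}
In the cases (a) and (b) we have $q\sqrt\Lambda\ls p\ell$. So $R_\bt\asymp1/(p\ell)$, and Lemma \ref{lem_chain} applies once $\eps$ is below an absolute constant. In all remaining cases $\eps\gs1$. Then $R_\bt\asymp1/(p+\eps q)$ and Lemma \ref{lem_second} applies.

In the corollary $p=q=1$, so $R_\bt=t_{max}/(1+\ell)$. The minimizing phases are admissible for all $\beta$ and $L$. The zeros given by Lemmas \ref{lem_second} and \ref{lem_chain} have equal couplings, which proves optimality.
\end{proof}

\appendix
\section{Elementary properties of the free energy density}

\begin{lemma}\label{lem_direct}
\begin{enumerate}
\item $|\cZ(\bU)|\le e^{\beta L^2|\bU|}$ for all $\bU\in\C^4$.
\item If $f=\sum_{k\ge1}f_kz^k$ is analytic in $|z|\le r$ and $\Re f\le b$ there, then $|f_k|\le2br^{-k}$.
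\item For real $\bU$ there are numbers $F_\beta,F$, independent of $\vartheta$, with $|F_{\beta,L}-F_\beta|\ls t_{max}/L$ and $|F_\beta-F|\le\beta^{-1}\log4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The Trotter formula and H\"older's inequality for traces give $|\Tr e^{-\beta(\sH_0+\sV')}|\le e^{\beta\|\sV'\|}\Tr e^{-\beta\sH_0}$. Moreover $\|\sV'\|\le L^2|\bU|$.

(2): This is Carath\'eodory's inequality. On $|z|=r$ the non-negative function $b-\Re f$ has mean $b$ and $k$-th Fourier coefficient $-f_kr^k/2$.

(3): Let $F^o_L$ be the free energy density of the open box of side $2L$. It depends on the phases only through the flux per plaquette. Deleting bonds shows that $|F_{\beta,L}-F_L^o|\ls t_{max}/L$ and $|F^o_{LL'}-F^o_L|\ls t_{max}/L$ for all $L'$. Hence $F^o_L$ converges, with the stated error. The Fock space has dimension $4^{(2L)^2}$. So $F_L^o$ increases with $\beta$ to the ground state energy per site, and differs from it by at most $\beta^{-1}\log4$. This gives the second bound.
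\end{proof}

\section{The Lieb--Wu energy}\label{app_LW}

Consider the chain with hopping amplitude $1$ and interaction $z(n_\ua-\frac12)(n_\da-\frac12)$ at each site. Let $e(z)$ be its ground state energy per site in the infinite-volume limit. This limit exists by the proof of Lemma \ref{lem_direct} (3). It is attained at half-filling, as one sees by joining a ground state of an open chain to its particle-hole transform. The Lieb--Wu formula (\cite{LW}, \cite{Go}) states that, with the Bessel functions $\mathrm J_0,\mathrm J_1$,
$$e(z)=-\frac z4-4\int_0^\infty\frac{\mathrm J_0(t)\mathrm J_1(t)}{t(1+e^{tz/2})}\,dt\qquad(z>0).$$
Its expansion at $z=0$ is known to diverge factorially (\cite{MV}, \cite{MR}). We need the following quantitative consequence.

\begin{lemma}\label{lem_LW}
There are $c_4,c_5>0$ with the following property. Let $n$ be even and $r:=c_4/n\le1$. If $f=\sum_{k\ge0}f_kz^k$ satisfies $|f_k|\le r^{-k}$ for $k\ge1$, then
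$$\sup_{0<z<r}|f(z)-e(z)|\ge e^{-c_5n}.$$
\end{lemma}
\begin{proof}
The Mellin transform of $(1+e^t)^{-1}$ is $\G(s)(1-2^{1-s})\zeta(s)$. The Weber--Schafheitlin integral gives
$$\int_0^\infty \mathrm J_0(t)\mathrm J_1(t)t^{-1-s}dt=\frac{\G(1+\frac s2)\G(\frac{1-s}2)}{2\sqrt\pi\,\G(\frac{3+s}2)^2}\qquad(|\Re s|<1).$$
Apply Mellin inversion on $\Re s=1/2$ and put $w=-s$. The functional equations of $\zeta$ and $\G$ then yield
\begin{align*}
&e(z)+\frac z4=\frac1{2\pi i}\int_{\Re w=-1/2}\Phi(w)\cot\Big(\frac{\pi w}2\Big)z^wdw,\\
&\Phi(w):=(2^{1+w}-1)\zeta(1+w)\frac{\G(\frac{w+1}2)\G(\frac{w-1}2)^2}{\pi^{3/2}(4\pi)^w\G(\frac w2)}.
\end{align*}
Move the contour to $\Re w=2n+1$. We cross simple poles at $w=1$ and at $w=0,2,\dots,2n$. The pole at $1$ contributes $z/4$. On the new line we have $|\cot(\pi w/2)|\le1$, $|\G(\frac{w+1}2)/\G(\frac w2)|\ls|w|^{1/2}$ and $|\G(\frac{w-1}2)|\le2\,n!/|w-1|$. Hence for $0<z\le1$,
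$$\Big|e(z)-\sum_{m=0}^ne_{2m}z^{2m}\Big|\le(cnz)^{2n},\qquad e_{2m}:=-\frac2\pi\Phi(2m).$$
By Stirling's formula we can choose $c_4$ so that $|e_n|\ge(2n/c_4)^n$ for all even $n\ge2$. Then $|e_n-f_n|\ge(n/c_4)^n$.

Let $\delta$ be the supremum in the statement. Let $P$ be the difference of the expansions of $e$ and $f$ up to degree $2n$. For $0<\theta\le c_4/2$ we have
$$|P|\le\delta+2(\theta/c_4)^{2n}+(c\theta)^{2n}\qquad\text{on }[0,\theta/n].$$
By the Bernstein--Walsh inequality, $|P|$ is at most $6^{2n}$ times this bound on the circle $|z|=\theta/n$. Cauchy's estimate for the coefficient of $z^n$ gives
$$\Big(\frac\theta{36c_4}\Big)^n\le\delta+2(\theta/c_4)^{2n}+(c\theta)^{2n}.$$
If $\theta$ is a sufficiently small absolute constant, the last two terms are together at most half of the left-hand side. The claim follows.
\end{proof}

\section*{Notation}
\begin{center}\small
\begin{tabular}{l|l|l}
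Notation&Description&Reference\\\hline
$A,p,q,\eps,\kappa,\ell,\Lambda,R_\bt$&functions of the hopping amplitudes&\eqref{eq_R}\\
$E,\s_\pm,G,C$&hopping matrix, bands, covariance&Section \ref{sec_form}\\
$\cZ,\cZ_h$&normalized partition functions&\eqref{eq_dyson}\\
$\|\cdot\|,\|\cdot\|_\mu,N_\g,\g_n$&norms and determinant constants&Section \ref{sec_gen}\\
$P_n,\Sigma_n,J^{n+1}$&output of the integration at scale $n$&Proposition \ref{prop_gen}\\
$\lambda,X,Y,\eta,\alpha,l_\mu,w,n(j)$&parameters of the pieces $C_j$&Section \ref{sec_cov}\\
$Q_n,\tC_j,s_\mu$&data of the effective covariances&Section \ref{sec_IR}
\end{tabular}
\end{center}

\end{document}
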